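\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbf R}
\newcommand{\Ball}{\mathbf B}
\newcommand{\Sets}{\mathscr E}
\newcommand{\Haus}{\mathcal H^{d-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand*\dif{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$1$-harmonic functions and minimal laminations]{A short proof of the correspondence between $1$-harmonic functions and minimal laminations}
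\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Backus's theorem relating functions of locally least gradient to measured oriented minimal laminations.
The lamination is built from the linear ordering of the superlevel sets, without curvature estimates, and the converse comes from one explicit barrier.
We also observe that the global form of the converse needs the leaves to minimize area jointly.
\end{abstract}

\maketitle

\section{Introduction}
Bombieri, De Giorgi, and Giusti \cite{BDG} showed that each superlevel set of a function of least gradient has an area-minimizing boundary.
Daskalopoulos and Uhlenbeck \cite[Problem 9.4, Conjecture 9.5]{DU} asked, for the hyperbolic plane, whether these boundaries fit together into a measured lamination, and whether the construction can be reversed.
Backus \cite[Theorem B]{Bac} answered both questions on Riemannian manifolds of dimension at most $7$.

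We prove this theorem again by a shorter route.
In one direction, the point is that every sequence of superlevel sets has a monotone subsequence.
In the other, adding multiples of a concave quadratic function to a minimal graph gives a foliation which shows that the graph minimizes area in a ball of definite size.

\subsection{Laminations and their currents}
Let $M$ be a connected smooth Riemannian manifold of dimension $d \geq 2$, without boundary and not necessarily complete.
A \emph{current} will be a $T^*M$-valued Radon measure $T$, such as the derivative of a function in $BV_\loc(M)$, and $|T|$ is its total variation.
We orient a hypersurface $N$ by choosing a unit normal $\nu$.
If $N$ is properly embedded, it then defines the current $[N] := \nu^\flat\, \Haus|_N$.

The next two definitions follow \cite{Bac}.\footnote{There, currents act on $(d-1)$-forms, which the Hodge star identifies with vector fields. The set $K$ is also taken to be compact; to arrange this, restrict a flow box to a compact subinterval of $I$ whose endpoints are not endpoints of gaps of $K$.}

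\begin{definition}
Let $S \subseteq M$ be closed and nonempty.
A \emph{flow box} for $S$ is a homeomorphism $F: I \times J \to V$, where $I$ is an open interval, $J \subset \RR^{d-1}$ is an open box, and $V \subseteq M$ is open, such that $S \cap V = F(K \times J)$ for some $K \subseteq I$, and $F(k, \cdot)$ is a $C^1$ embedding for each $k \in K$.
For $k \in K$ we write
$$N_k := F(\{k\} \times J), \qquad V_k := F(\{\ell \in I: \ell > k\} \times J).$$
We call $N_k$ a \emph{plaque}, and orient it by the normal pointing into $V_k$.

A \emph{lamination} with \emph{support} $S$ is given by an atlas of flow boxes whose transition maps locally carry plaques to plaques.
Two points lie on the same \emph{leaf} if a chain of overlapping plaques joins them.
The lamination is \emph{Lipschitz} if the flow boxes can be chosen bi-Lipschitz, \emph{oriented} if overlapping plaques have the same normal, and \emph{minimal} if the plaques have zero mean curvature, in which case they are smooth.
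It has \emph{bounded curvature} if the second fundamental forms of the plaques have a common bound.
\end{definition}

\begin{definition}
A \emph{transverse measure} $\mu$ assigns to each flow box a Radon measure on $I$ with support $K$, so that the transition maps preserve these measures.
If the lamination is oriented, its \emph{Ruelle--Sullivan current} is given in each flow box by
$$T_\mu = \int_K [N_k] \dif \mu(k).$$
\end{definition}

\subsection{The correspondence with \texorpdfstring{$1$-harmonic}{one-harmonic} functions}
\begin{definition}
A current $T$ is \emph{minimizing} if
\begin{equation}\label{minimizing}
|T|(W) \leq |T + \dif v|(W)
\end{equation}
whenever $W$ is compact and $v \in BV(M)$ is supported in $W$.
\begin{enumerate}
\item A function $u \in BV_\loc(M)$ has \emph{least gradient} if $\dif u$ is minimizing. It has \emph{locally least gradient}, or is \emph{$1$-harmonic}, if this holds in a neighborhood of each point.
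\item A properly embedded oriented hypersurface $N$ is \emph{area-minimizing} if $[N]$ is minimizing.
\item The leaves of an oriented lamination are \emph{jointly area-minimizing} if every finite union of properly embedded leaves is area-minimizing.
\end{enumerate}
\end{definition}

Thus a hypersurface is compared with homologous competitors.
A boundary $\partial E$ is area-minimizing exactly when $1_E$ has least gradient, as in \cite[Appendix A.4]{Bac}.

\begin{mainthm}\label{main}
\leavevmode
\begin{enumerate}
\item Let $2 \leq d \leq 7$, and let $u$ be a nonconstant function of locally least gradient on $M$.
\begin{enumerate}
\item The set $\bigcup_{y \in \RR} (\partial \{u > y\} \cup \partial \{u < y\})$ supports a Lipschitz minimal lamination $\lambda$.
\item A set is a leaf of $\lambda$ iff it is a connected component of some $\partial \{u > y\}$ or $\partial \{u < y\}$.
\item The lamination $\lambda$ carries an orientation and a transverse measure $\mu$ with $T_\mu = \dif u$.
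\item When $u$ has least gradient, each leaf is area-minimizing, and in fact the leaves are jointly area-minimizing.
\end{enumerate}
\item Let $d \geq 2$, let $\lambda$ be an oriented minimal lamination with transverse measure $\mu$, and let $u \in BV_\loc(M)$ satisfy $\dif u = T_\mu$. (Such a $u$ exists if $H^1(M, \RR) = 0$.)
\begin{enumerate}
\item When $\lambda$ has bounded curvature, $u$ has locally least gradient.
\item Each $\partial \{u > y\}$ is a union of leaves. When these unions are area-minimizing, and in particular when the leaves are jointly area-minimizing, $u$ has least gradient.
\end{enumerate}
\end{enumerate}
\end{mainthm}

This is \cite[Theorem B]{Bac}, with a stronger conclusion in (1d), no restriction on the dimension in (2), and one clarification.
In \cite{Bac} the hypothesis of (2b) is that the leaves are area-minimizing, and the proof \cite[\S4.3]{Bac} uses it in the form stated above, for the whole of $\partial \{u > y\}$.
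If the hypothesis is read one leaf at a time, the assertion is false.

\begin{example}
Let $u := 1_{\{|x_2| < 1\}}$ on $\RR^2$.
Then $\dif u$ is the Ruelle--Sullivan current of the two lines $\{x_2 = \pm 1\}$, with unit weights and with normals pointing into the strip.
Each line is area-minimizing.
But for $W := [-2, 2] \times [-1, 1]$ we have $|\dif u|(W) = 8$ and $|\dif (u - 1_W)|(W) = 4$.
\end{example}

By Lemma \ref{levels minimize} below, the hypothesis on $\partial\{u > y\}$ in (2b) is necessary for the conclusion, so it cannot be weakened.

\subsection{Comparison with earlier work}
To prove (1), Backus bounds the curvature of the level sets by the Schoen--Simon estimate \cite{SS}, adjoins their $C^2$ limits, and applies a general theorem on disjoint minimal hypersurfaces of bounded curvature \cite[Theorem A]{Bac}.
The resulting lamination is unoriented.
To orient it and to identify the adjoined leaves, he shows that $u$ is monotone across the plaques, using the calibrations of Maz\'on, Rossi, and Segura de Le\'on \cite{MRS} and Anzellotti's traces \cite{Anz}.

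Here Lemma \ref{normal} shows at the outset that no leaves need to be adjoined and that the \emph{oriented} normal is continuous.
After that we need no curvature estimate, no calibration of $u$, and no local bound on $u$.
The substantial results we quote are Harnack's inequality and the interior regularity theory of perimeter minimizers, including the convergence of their normals.
The regularity theorem cannot be avoided, since it is the case $u = 1_E$ of (1a).

Several of our steps come from earlier work.
Solomon \cite{Sol} used the convergence theorem for minimizers and Harnack's inequality to show that minimal foliations are Lipschitz.
Linear interpolation across the gaps of a lamination is due to Colding and Minicozzi \cite[Appendix B]{CM04}, and our formula for the flow box is theirs, as is the one in \cite{Bac}.
Auer and Bangert \cite{AB} announced a decomposition of minimizing currents into leaves, for a weaker notion of lamination.

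For (2a), Backus proves that minimal hypersurfaces of bounded curvature minimize area at a uniform scale \cite[Appendix B]{Bac}.
His argument, which he credits to Chodosh, solves a Plateau problem and then uses regularity, compactness, and the spectrum of the stability operator.
We replace it by the computation in Lemma \ref{barrier}.
The vector field there is a sub-calibration in the sense of De Philippis and Paolini \cite{DP}.
It is an explicit local version of the familiar foliation around a strictly stable hypersurface; see for instance \cite[Lemma A.1]{StS}.

We do not reprove the quantitative regularity theorem or the compactness theorem \cite[Theorems A and C]{Bac}.

\subsection{Notation and conventions}
The \emph{boundary} $\partial E$ of a measurable set consists of the points all of whose neighborhoods meet both $E$ and $M \setminus E$ in positive measure.
A set $E$ of locally finite perimeter is \emph{perimeter-minimizing} if (\ref{minimizing}) holds for $T = \dif 1_E$ whenever $1_E + v$ is again an indicator function.
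If $\partial E$ is smooth, we orient it by the inward normal $\nu_E$, so that $\dif 1_E = [\partial E]$.
Coordinates are written $(x, t) \in \RR^{d-1} \times \RR$.
The open euclidean balls of radius $r$ about the origin are $B_r \subset \RR^{d-1}$ and $\Ball_r \subset \RR^d$.

\subsection{Outline of the paper}
\begin{itemize}
\item In \S\ref{prelim} we record three elementary facts about minimizers.
\item In \S\ref{forward} we prove Theorem \ref{main}(1), using \S\ref{prelim} and Appendix \ref{classical}.
\item In \S\ref{converse} we prove Theorem \ref{main}(2). The only earlier result used there is Lemma \ref{integrate}.
\item In Appendix \ref{classical} we state the classical theorems that we quote.
\end{itemize}

\section{Minimizing currents and superlevel sets}\label{prelim}
The arguments of this section go back to \cite{BDG}; G\'orny \cite{Gor} has recently given a treatment by calibrations.
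For $u \in BV_\loc(M)$, the coarea formula \cite[Theorem 3.40]{AFP} says that
\begin{equation}\label{coarea}
\dif u = \int_\RR \dif 1_{\{u > y\}} \dif y, \qquad |\dif u| = \int_\RR |\dif 1_{\{u > y\}}| \dif y.
\end{equation}

\begin{lemma}\label{integrate}
If $u \in BV_\loc(M)$ and almost every $\{u > y\}$ is perimeter-minimizing, then $u$ has least gradient.
\end{lemma}
\begin{proof}
If $v$ is supported in the compact set $W$, then $\{u + v > y\}$ agrees with $\{u > y\}$ off $W$.
So $|\dif 1_{\{u > y\}}|(W) \leq |\dif 1_{\{u + v > y\}}|(W)$ for almost every $y$. Integrate in $y$.
\end{proof}

\begin{lemma}\label{split}
If $T = T' + T''$ is minimizing and $|T| = |T'| + |T''|$, then $T'$ is minimizing.
\end{lemma}
\begin{proof}
For $v, W$ as in (\ref{minimizing}), $|T'|(W) + |T''|(W) \leq |T + \dif v|(W) \leq |T' + \dif v|(W) + |T''|(W)$.
\end{proof}

Fix a real-valued representative of $u$, and let $\Sets$ be the family of all sets
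$$\{u > y\} \quad \text{and} \quad \{u \geq y\}, \qquad -\infty \leq y \leq \infty.$$
This family is totally ordered by inclusion, and closed under unions and intersections.

\begin{lemma}\label{levels minimize}
If $u$ has least gradient and $E_1, \dots, E_m \in \Sets$, then $\sum_i 1_{E_i}$ has least gradient.
\end{lemma}
\begin{proof}
If $\phi: \RR \to \RR$ is nondecreasing and $1$-Lipschitz, then so is $y \mapsto y - \phi(y)$, and (\ref{coarea}) gives $|\dif u| = |\dif \phi(u)| + |\dif (u - \phi(u))|$.
So $\phi(u)$ has least gradient by Lemma \ref{split}.
By scaling, this holds for every nondecreasing Lipschitz $\phi$.
The function $\sum_i 1_{E_i}$ is a bounded pointwise limit of such functions $\phi(u)$, so Lemma \ref{Miranda} applies.
\end{proof}

\section{From \texorpdfstring{$1$-harmonic}{one-harmonic} functions to laminations}\label{forward}
Let $d \leq 7$, and let $u$ be nonconstant and of locally least gradient.
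By Lemma \ref{levels minimize}, every point has a neighborhood in which all $E \in \Sets$ are perimeter-minimizing.
By Theorem \ref{regularity}, each $\partial E$ is a smooth, properly embedded minimal hypersurface.
Since $\partial \{u < y\} = \partial \{u \geq y\}$, the set in (1a) is
$$S := \bigcup_{E \in \Sets} \partial E.$$
It is nonempty by (\ref{coarea}), because $\dif u \neq 0$.

\subsection{Continuity of the normal}
If $E, E' \in \Sets$ and $p \in \partial E \cap \partial E'$, then the tangent half-spaces of $E$ and $E'$ at $p$ are nested, hence equal.
So we can define a unit vector field $\nu$ on $S$ by setting $\nu := \nu_E$ on $\partial E$.

\begin{lemma}\label{normal}
The set $S$ is closed, and $\nu$ is continuous on $S$.
\end{lemma}
\begin{proof}
Let $E_j \in \Sets$, $p_j \in \partial E_j$, and $p_j \to p \in M$.
Every subsequence of $(E_j)$ has a further subsequence which is monotone.
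The latter converges in $L^1_\loc$ to its union or intersection $E$, which belongs to $\Sets$.
By Theorem \ref{convergence}, $p \in \partial E \subseteq S$, and $\nu(p_j) \to \nu(p)$ along this further subsequence.
Hence $\nu(p_j) \to \nu(p)$ along the whole sequence.
\end{proof}

\subsection{Construction of the flow boxes}
Fix $p \in S$, and choose coordinates $(x, t)$ centered at $p$ in which $\nu(p)^\flat = \dif t$.
By Lemma \ref{normal} there is a cylinder $C := B_r \times (-4r, 4r)$, relatively compact in the chart, such that at each point of $S \cap C$,
\begin{equation}\label{cone}
\nu^\flat \text{ is a positive multiple of } \dif t - \xi \cdot \dif x \text{ for some } |\xi| < 1.
\end{equation}

\begin{lemma}\label{graphs}
Suppose that $E \in \Sets$ and that $\partial E$ meets $B_r \times (-2r, 2r)$.
Then $\partial E \cap C$ is the graph of a smooth function $f_E: B_r \to (-4r, 4r)$ with $|\nabla f_E| < 1$, and $E = \{t > f_E(x)\}$ almost everywhere in $C$.
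\end{lemma}
\begin{proof}
Represent $E$ by an open set with smooth boundary.
By (\ref{cone}), an upward vertical segment in $C$ meets $\partial E$ only transversally, and enters $E$ whenever it does so.
It therefore meets $\partial E$ at most once.
So $\partial E \cap C$ is the graph of a smooth function $f_E$ on an open set $D \subseteq B_r$, with $|\nabla f_E| < 1$, and $E$ lies above the graph.

Take $x_0 \in D$ with $|f_E(x_0)| < 2r$, and follow any segment in $B_r$ starting at $x_0$.
While it stays in $D$, the function $f_E$ is $1$-Lipschitz along it, so $|f_E| \leq |f_E(x_0)| + 2r < 4r$.
Since $\partial E$ is closed, the segment cannot leave $D$. Thus $D = B_r$.
\end{proof}

Any two of the functions $f_E$ are ordered, because the sets $E$ are.

\begin{lemma}\label{gaps}
There is $\Lambda \geq 1$ such that, if $f \leq h$ are any two of the functions $f_E$, then
$$\Lambda^{-1} (h(0) - f(0)) \leq h - f \leq \Lambda (h(0) - f(0)) \quad \text{on } B_{r/2}.$$
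\end{lemma}
\begin{proof}
If $g$ is the metric, the graph of $f$ has area $\int \Phi(x, f, \nabla f) \dif x$, where
$$\Phi(x, t, \xi) := \sqrt{\det g(x,t)}\, |\dif t - \xi \cdot \dif x|_{g(x,t)}.$$
The function $\Phi$ is smooth and $\Phi_{\xi\xi}$ is positive definite.
Both $f$ and $h$ solve the Euler--Lagrange equation $\partial_i (\Phi_{\xi_i}) = \Phi_t$.
Subtracting, we see that $w := h - f \geq 0$ solves
$$\partial_i (a^{ij} \partial_j w + b^i w) - b^i \partial_i w - cw = 0,$$
where $a, b, c$ are the averages of $\Phi_{\xi\xi}, \Phi_{\xi t}, \Phi_{tt}$ over the segment from $(x, f, \nabla f)$ to $(x, h, \nabla h)$.
These segments lie in the compact set $\overline C \times \{|\xi| \leq 1\}$.
So the coefficients are bounded and elliptic uniformly in $f, h$, and Harnack's inequality, Theorem \ref{Harnack}, gives the claim.
\end{proof}

\begin{proposition}\label{box}
There is a bi-Lipschitz flow box $F: I \times J \to V$ for $S$, with $p \in V \Subset M$, which has the following property.
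If $E \in \Sets$ and $\partial E$ meets $V$, then for some $k \in K$,
\begin{equation}\label{one plaque}
\partial E \cap V = N_k, \qquad E \cap V = V_k \text{ up to a null set}.
\end{equation}
\end{proposition}
\begin{proof}
The set $K_0 := \{k \in [-r, r]: (0, k) \in S\}$ contains $0$, and is compact by Lemma \ref{normal}.
For $k \in K_0$ choose $E \in \Sets$ with $(0, k) \in \partial E$, and let $f_k := f_E|_{B_{r/2}}$.
By Lemma \ref{gaps}, $f_k$ does not depend on the choice of $E$.
Extend $k \mapsto f_k(x)$ to $\RR$, affinely across each bounded component of $\RR \setminus K_0$ and with slope $1$ on the two unbounded components.
Then for all real $k < \ell$,
$$f_k(0) = k, \qquad |\nabla f_k| \leq 1, \qquad \Lambda^{-1}(\ell - k) \leq f_\ell - f_k \leq \Lambda(\ell - k).$$
For the last estimate, split $[k, \ell]$ at the first and last points of $K_0$ in it, if there are any, and use Lemma \ref{gaps}.
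It follows that
$$F(k, x) := (x, f_k(x))$$
is a bi-Lipschitz homeomorphism from $\RR \times B_{r/2}$ onto $B_{r/2} \times \RR$.

Let $I := (-r/2, r/2)$ and $K := K_0 \cap I$, and let $J \subset B_{r/4}$ be an open box about $0$.
Then $V := F(I \times J)$ lies in $B_{r/4} \times (-3r/4, 3r/4)$.
If $\partial E$ meets $V$, then Lemma \ref{graphs} applies to $E$, and $k := f_E(0)$ satisfies $|k| < r$.
So $k \in K_0$ and $f_E = f_k$ on $B_{r/2}$.
Since $F$ is injective and $f_\ell$ increases with $\ell$, we get $k \in I$ and (\ref{one plaque}).
This shows that $S \cap V \subseteq F(K \times J)$, and the reverse inclusion holds by the definition of $f_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
\subsubsection{The lamination and its leaves}
Cover $S$ by the flow boxes of Proposition \ref{box}, and $M \setminus S$ by coordinate boxes without plaques.
Suppose that plaques $N_k \subset V$ and $N'_{k'} \subset V'$ share a point $q$.
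By (\ref{one plaque}), for every $E \in \Sets$,
\begin{equation}\label{overlap}
\partial E \cap V = N_k \iff q \in \partial E \iff \partial E \cap V' = N'_{k'}.
\end{equation}
Some $\partial E$ contains $q$, so the two plaques are minimal, agree in $V \cap V'$, and are both oriented by $\nu$.
Thus the flow boxes define an oriented Lipschitz minimal lamination $\lambda$ with support $S$.
Every plaque which meets $\partial E$ is a connected, relatively open subset of $\partial E$.
So the leaf through a point of $\partial E$ is its connected component in $\partial E$.
This proves (1a) and (1b).

\subsubsection{The transverse measure}
In one of these flow boxes, let $Y$ be the set of $y \in \RR$ such that $\partial \{u > y\}$ meets $V$.
This is an interval, since $y \in Y$ iff both $\{u > y\}$ and $\{u \leq y\}$ have positive measure in $V$.
By (\ref{one plaque}), there is a nondecreasing map $\kappa: Y \to K$ with $\partial \{u > y\} \cap V = N_{\kappa(y)}$.
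Let $\mu$ be the pushforward of Lebesgue measure by $\kappa$.
On $V$, (\ref{coarea}) becomes
\begin{equation}\label{RS}
\dif u = \int_K [N_k] \dif \mu(k), \qquad |\dif u|(V) = \int_K \Haus(N_k) \dif \mu(k).
\end{equation}
The plaques are graphs over $J$, so their areas are bounded below and $\mu$ is finite.
By (\ref{overlap}), overlapping plaques correspond to the same values of $y$, so the transition maps preserve $\mu$.
Finally, if $\mu$ vanishes on an open interval $I' \subseteq I$, then $u$ is almost everywhere constant on $F(I' \times J)$ by (\ref{RS}).
No $\partial E$ meets this set, so $I' \cap K = \emptyset$.
Hence $\supp \mu = K$, and (\ref{RS}) gives (1c).

\subsubsection{Minimization of area}
Suppose that $u$ has least gradient.
Let $L$ be the union of distinct leaves $L_1, \dots, L_m$, where $L_i$ is a component of $\partial E_i$ and so is properly embedded.
By Lemma \ref{levels minimize}, $T := \sum_i [\partial E_i]$ is minimizing.
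Both $[L]$ and $T - [L]$ are $\nu^\flat$ times a nonnegative measure, so $[L]$ is minimizing by Lemma \ref{split}.
This proves (1d). \qed

\begin{remark}
For $d \geq 8$, let $\Sigma$ be the union of the singular sets of the boundaries $\partial E$, $E \in \Sets$.
Theorem \ref{convergence} holds in every dimension, so the proof of Lemma \ref{normal} shows that $\Sigma$ is closed, and the rest of this section applies on $M \setminus \Sigma$.
Backus conjectures that his theorem holds off a singular set of codimension $8$ \cite[\S1.3]{Bac}.
We do not estimate the size of $\Sigma$ here; for disjoint minimizing boundaries in euclidean space, see Chodosh, Mantoulidis, and Schulze \cite[Theorem 1.5]{CMS}.
\end{remark}

\section{From laminations to \texorpdfstring{$1$-harmonic}{one-harmonic} functions}\label{converse}
Now let $d \geq 2$, and let $\lambda, \mu, u$ be as in Theorem \ref{main}(2).
The flow boxes are only assumed to be homeomorphisms.
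After shrinking them, we may assume that $\mu$ is finite in each.

\subsection{Superlevel sets in a flow box}
\begin{lemma}\label{primitive}
In each flow box, $\{u > y\} \cap V$ agrees up to a null set with $\emptyset$, with $V$, or with $V_k$ for some $k \in K$.
\end{lemma}
\begin{proof}
For $k \in K$, the set $V \setminus N_k$ has two components, one of which is $V_k$, and both accumulate at every point of $N_k$.
So $\dif 1_{V_k} = [N_k]$ in $V$ by the divergence theorem.
By Fubini's theorem, $\int_K 1_{V_k} \dif \mu(k)$ is a primitive of $T_\mu$ in $V$.
(These local primitives can be glued if $H^1(M, \RR) = 0$.)
Hence for some constant $c$, $u$ agrees almost everywhere in $V$ with the function
$$F(\ell, x) \mapsto m(\ell) := c + \mu(\{k \in I: k < \ell\}).$$
The function $m$ is nondecreasing, left continuous, and locally constant off $K$.
So $\{m > y\}$ is $\emptyset$, $I$, or $\{\ell \in I: \ell > k\}$ with $k \in K$.
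\end{proof}

\subsection{A barrier for minimal graphs}
\begin{lemma}\label{barrier}
For each smooth metric $g$ on a neighborhood of $\overline{\Ball}_{10}$, there is $r \in (0, 1)$ with the following property.
Let $(x, t)$ be any euclidean orthonormal coordinates centered at $0$.
Let $f: B_1 \to \RR$ be smooth, with $g$-minimal graph and $|f|, |\nabla f|, |\nabla^2 f| \leq 3$.
Then $E := \{t > f(x)\}$ is perimeter-minimizing in $(\Ball_r, g)$.
\end{lemma}
\begin{proof}
The mean curvature of the graph of a function $h$ is the divergence of any unit vector field extending its upward normal.
It has the form
$$H[h] = -a^{ij}(x, h, \nabla h)\, \partial_i \partial_j h + b(x, h, \nabla h),$$
where $a, b$ are smooth and $a$ is positive definite.
On $B_r$, the function $\varphi(x) := 1 - |x|^2/(2r)$ satisfies
$$\tfrac12 \leq \varphi \leq 1, \qquad |\nabla \varphi| \leq 1, \qquad \partial_i \partial_j \varphi = -\delta_{ij}/r.$$
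The graphs of $f + s\varphi$ foliate $\Ball_r$: the one through $(x, t)$ has $s = (t - f(x))/\varphi(x) \in [-8, 8]$.
Let $X$ be the upward unit normal of this foliation.
Since $H[f] = 0$, the mean value theorem gives
$$\Div X = H[f + s\varphi] - H[f] = \frac{s}{r} \tr a(x, t, \nabla f + s \nabla \varphi) + O(|s|).$$
All arguments of $a$ and $b$ here lie in the compact set $\{|x| \leq 1, |t| \leq 3, |\xi| \leq 11\}$, and the coordinates range over the compact orthogonal group.
So $\tr a$ has a positive lower bound, and the implied constant an upper bound, which depend only on $g$.
Fix $r$ so small that $\Div X$ has the sign of $s$.

Thus $\Div X \geq 0$ on $E$, $\Div X \leq 0$ off $E$, and $X = \nu_E$ on $\partial E$.
Let $E'$ be a set of locally finite perimeter such that $v := 1_{E'} - 1_E$ is supported in a compact set $W \subset \Ball_r$.
Then $v \Div X \leq 0$, so
\[
|\dif 1_{E'}|(W) \geq \int_W X \cdot \dif 1_{E'} = \int_W X \cdot \dif 1_E - \int_W v \Div X \geq |\dif 1_E|(W). \qedhere
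\]
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
\subsubsection{The local statement}
Suppose that $\lambda$ has bounded curvature.
Fix $p \in M$, a flow box about $p$, and smooth coordinates centered at $p$.
Near $p$, the euclidean second fundamental forms of the plaques are bounded too.
After dilating the coordinates, we may assume that $\overline{\Ball}_{10}$ lies in the chart and in the flow box, and that the plaques have euclidean principal curvatures at most $1/10$ in absolute value there.

Let $q \in \Ball_1$ lie on a plaque $P$, and rotate the coordinates about $0$ so that $T_q P$ is horizontal.
Near $q$, $P$ is the graph of a function $f$, and $|\nabla^2 f| \leq 2^{3/2}/10 < 1/3$ as long as $|\nabla f| \leq 1$.
Since $P$ is closed in $\Ball_{10}$ and segments in $B_1$ have length less than $2$, we can continue $f$ along the segments issuing from the projection of $q$.
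So $P$ contains the graph $G$ of a function $f: B_1 \to \RR$, with $q \in G$ and
$$|\nabla^2 f| \leq 1/3, \qquad |\nabla f| \leq 2/3, \qquad |f| \leq 3.$$

Now shrink $I$ and $J$ so that $p \in V \subseteq \Ball_1$.
Given a plaque $N_k$ of the smaller box, take any $q \in N_k$ and form $G$ as above, so that $G \cap V \subseteq P \cap V = N_k$.
The set $G \cap V$ is nonempty, open, and closed in the connected set $N_k$, and hence equals $N_k$.
The two components of $V \setminus N_k$ are therefore $V \cap \{t > f\}$ and $V \cap \{t < f\}$.
After reversing $t$ if necessary, the first is $V_k$.

By Lemma \ref{barrier}, $V_k$ is perimeter-minimizing in $V \cap \Ball_r$, where $r$ does not depend on $k$.
By Lemmata \ref{primitive} and \ref{integrate}, $u$ has least gradient in this neighborhood of $p$.
This proves (2a).

\subsubsection{The global statement}
By Lemma \ref{primitive}, $\partial \{u > y\}$ meets each flow box in a single plaque or not at all.
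So it is a properly embedded union of leaves, only finitely many of which meet any given compact set, and $\dif 1_{\{u > y\}} = [\partial \{u > y\}]$.
If these unions are area-minimizing, then $u$ has least gradient by Lemma \ref{integrate}.
They are area-minimizing if the leaves are jointly so, because (\ref{minimizing}) involves only the finitely many components which meet $W$.
This proves (2b). \qed

\appendix
\section{Classical results on minimizers}\label{classical}
\subsection{Limits and regularity}
The first result is due to Miranda \cite{Mir}.
It is usually stated in euclidean space, so we include a proof.

\begin{lemma}\label{Miranda}
If $u_j$ have least gradient and $u_j \to u$ in $L^1_\loc(M)$, then $u$ has least gradient and $|\dif u_j| \to |\dif u|$ vaguely.
\end{lemma}
\begin{proof}
Let $\chi: M \to [0, 1]$ be smooth with compact support, and let $w \in BV_\loc(M)$.
Comparison of $u_j$ with $(1 - \chi) u_j + \chi w$ gives
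$$\int \chi |\dif u_j| \leq \int \chi |\dif w| + \int |w - u_j|\, |\dif \chi|.$$
By lower semicontinuity, $\int \chi |\dif u| \leq \liminf_j \int \chi |\dif u_j|$.
Taking $w = 0$ shows that $u \in BV_\loc(M)$, and then $w = u$ gives the vague convergence.
Taking $w = u + v$, with $\chi = 1$ near $\supp v$, gives (\ref{minimizing}).
\end{proof}

A point of $\partial E$ is \emph{regular} if, near it, $\partial E$ is a smooth hypersurface and $E$ agrees almost everywhere with one of its sides.

\begin{theorem}[{\cite[\S37]{Sim}}]\label{regularity}
If $d \leq 7$ and $E \subseteq M$ is perimeter-minimizing, then every point of $\partial E$ is regular, and $\partial E$ has zero mean curvature.
\end{theorem}

\begin{theorem}\label{convergence}
Let $E_j \subseteq M$ be perimeter-minimizing, with $1_{E_j} \to 1_E$ in $L^1_\loc(M)$.
If $p_j \in \partial E_j$ and $p_j \to p \in M$, then $p \in \partial E$.
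If moreover $p$ is regular, then $p_j$ is regular for large $j$, and $\nu_{E_j}(p_j) \to \nu_E(p)$.
\end{theorem}

This is a standard consequence of the $\varepsilon$-regularity theorem behind Theorem \ref{regularity}; see \cite[Theorems 21.14 and 26.6]{Mag} for euclidean space.
We recall the deduction on a manifold.

\begin{proof}
By Lemmata \ref{integrate} and \ref{Miranda}, $|\dif 1_{E_j}| \to |\dif 1_E|$ vaguely.
Embed a neighborhood of $p$ isometrically in a euclidean space, where the $\partial E_j$ become integral varifolds of uniformly bounded mean curvature.
The monotonicity formula \cite[\S17]{Sim} gives $|\dif 1_{E_j}|(B(p_j, \rho)) \geq c\rho^{d-1}$ for small $\rho$, uniformly in $j$.
So $p \in \partial E$.

Allard's theorem \cite[Theorem 24.2]{Sim} provides $\delta, \gamma > 0$ with the following property.
Suppose that an integral varifold through $q$ has, in $B(q, \rho)$, mean curvature at most $\delta/\rho$ and mass at most $1 + \delta$ times that of a flat disk of radius $\rho$.
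Then in $B(q, \gamma\rho)$ it is a single graph, with a scale-invariant $C^{1, 1/2}$ bound.
If $p$ is regular, vague convergence verifies these hypotheses at $q = p_j$ for a fixed small $\rho$ and all large $j$.
The resulting graphs are minimal in $M$, hence smooth, and by the Arzel\`a--Ascoli theorem they converge to $\partial E$ in $C^1$ near $p$.
Since $1_{E_j} \to 1_E$, the inward normals converge as well.
\end{proof}

\subsection{Harnack's inequality}
\begin{theorem}[{\cite[Theorem 8.20, Corollary 8.21]{GT}}]\label{Harnack}
Let $w \in W^{1,2}(B_r)$ be a nonnegative weak solution of
$$\partial_i (a^{ij} \partial_j w + b^i w) + c^i \partial_i w + ew = 0,$$
where the coefficients are measurable and bounded by $A$, and $a^{ij} \xi_i \xi_j \geq |\xi|^2/A$.
Then $\sup_{B_{r/2}} w \leq \Lambda \inf_{B_{r/2}} w$, where $\Lambda$ depends only on $d$, $r$, and $A$.
\end{theorem}

\end{document}
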